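\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}:}
\newcommand{\state}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\title{\bf A Scaling Law for Statistical Complexity\\ at the Onset of Intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

The {\it statistical complexity} $C=H\cdot D$ of L\'opez-Ruiz, Mancini and Calbet was found numerically to peak where the logistic map passes from intermittent chaos to period three. We prove a scaling law for this peak. For words of length $n$ and laminar phases of duration $L\ge n$, we obtain $C=\frac13\tau(1-\tau)^2\log n+O(1)$ with $\tau=n/L$, outside an arbitrarily small fraction of the parameters near the transition. The peak has height $\frac4{81}\log n+O(1)$, and its distance from the transition is asymptotic to $\pi^2/(49\sqrt2\,n^2)$. The exclusion of some parameters is necessary.

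\medskip
PACS number(s): 05.45.-a, 05.20.-y, 02.50.-r

\newpage

A signal can be simple in two opposite ways. It may repeat itself, like a crystal, and then it carries little {\it information} $H$. Or it may show all patterns equally often, like an ideal gas, and then it has no {\it disequilibrium} $D$. L\'opez-Ruiz, Mancini and Calbet \cite{lmc} proposed the product $C=H\cdot D$ as a measure of what lies between these extremes. Their test of its ability to detect a transition was the logistic map just before its period-three window. They observed a steep rise of $C$ and compared it with a specific heat near a critical point.

Since $C$ is bounded at each scale of observation, a true singularity can appear only as the scale grows. There is a simple reason to expect one. An intermittent signal \cite{pm} resembles a crystal with sparse defects. A stretch free of defects shows one of three periodic patterns, and these supply the disequilibrium. A stretch with a defect records where the defect is, and this supplies the information. Both should be large when the stretch is comparable to the distance between defects. The difficulty is that the defects come from a map with a critical point, whose statistics depend very irregularly on the parameter. We shall turn this picture into a theorem.

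Let us fix the description as in \cite{lmc}. An orbit of $u\mapsto\alpha u(1-u)$ is coded by $0$ when $u<1/2$ and by $1$ when $u>1/2$. The states at scale $n$ are the $2^n$ binary words, and $p_i$ is the limiting frequency of the $i$-th word along Lebesgue almost every orbit. These frequencies exist for almost every $\alpha$, by (F1) below. With natural logarithms, put
\begin{equation}
H_n=-\sum_i p_i\log p_i,\qquad Q_n=\sum_i p_i^2,\qquad D_n=Q_n-2^{-n},\qquad C_n=H_nD_n .
\end{equation}

\head{Logistic Map} The transition is at $\alpha_t=1+\sqrt8$. For $\alpha$ slightly smaller, define
\begin{equation}
\eps=\frac{8-(\alpha-1)^2}{4},\qquad L=\frac{3\pi}{7\sqrt\eps},\qquad \tau=\frac nL ,
\end{equation}
and write $t_+=\max(t,0)$.

\state{Theorem} {\it For every $\eta>0$ there are a constant $M$ and a set $\Omega$ of parameters with the following properties. The set $\Omega$ fills at least a fraction $1-\eta$ of each interval $\{\alpha: j\le L<j+1\}$ with $j\ge M$. For all $\alpha\in\Omega$ and $3\le n\le L^2$,}
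\begin{equation}\label{HQ}
\big|H_n-\min(\tau,1)\log L\big|\le M(1+\tau),\qquad
\Big|Q_n-\frac{(1-\tau)_+^2}{3}\Big|\le\frac{M}{\log L},
\end{equation}
\begin{equation}\label{law}
\Big|\,C_n-\frac{\tau(1-\tau)_+^2}{3}\,\log n\,\Big|\le M .
\end{equation}

It follows that, if $M$ is replaced by any function of $L$ tending to infinity, the estimates hold on a set of Lebesgue density one to the left of $\alpha_t$. Chaotic parameters and periodic windows are both covered.

The function $\tau(1-\tau)_+^2/3$ has a nondegenerate maximum $4/81$ at $\tau=1/3$. Hence, on $\Omega\cap\{L^2\ge n\}$ and for $n\to\infty$,
\begin{equation}\label{peak}
\sup C_n=\frac4{81}\log n+O(1),\qquad
\alpha_t-\alpha_n=\frac{\pi^2}{49\sqrt2\,n^2}\Big(1+O\big((\log n)^{-1/2}\big)\Big),
\end{equation}
where $\alpha_n$ is any parameter of this set at which $C_n$ is within $1$ of the supremum.

The proof has two parts. We first cut the signal into blocks and derive the theorem from a single bound on their frequencies. We then establish that bound for most parameters.

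\head{Blocks} The variable $x=\alpha(\frac12-u)$ turns the map into $f(x)=x^2+c$ with $c=-\frac74+\eps$. The symbol $1$ now means $x<0$. Throughout, $\eps$ is small, and $K$ denotes a positive constant that may change from line to line.

Let $z<0$ be the negative fixed point and $I^0=(z,-z)$. The first return map to $I^0$ has three branches. On two {\it outer} intervals it is $f^2$, maps onto $I^0$, and has slope greater than $2$ in modulus. On the middle interval $I^1=(-b,b)$ it is $g=f^3$, which has a maximum $g(0)<0$ and maps $\pm b$ to $z$. Expanding both sides verifies the identity
\begin{equation}\label{id}
\begin{gathered}
x-g(x)=(x-f(x))\big[A(x)^2+\eps\,(x+f(x))^2\big],\\
A(x)=x^3+\tfrac12x^2+(c-\tfrac12)x-\tfrac c2-1 .
\end{gathered}
\end{equation}
At $\eps=0$ the roots of $A$ form the period-three orbit, and exactly one of them, $\zeta$, lies in $[-b,0]$. Thus
\begin{equation}\label{v}
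v(x):=x-g(x)\asymp(x-\zeta)^2+\eps\qquad\text{on }[-b,0].
\end{equation}
Near $\zeta$ we have $v=\kappa_1(x-\zeta)^2+\kappa_2\eps+\cdots$, where
\[
\sqrt{\kappa_1\kappa_2}=|(f(\zeta)-\zeta)(f(\zeta)+\zeta)A'(\zeta)|=7 .
\]
Indeed, the middle expression is the product of the three distances between the roots of $A$, and $A$ has discriminant $49$ at $\eps=0$.

For $\eps>0$ every point leaves $I^1$ under iteration of $g$. Let $E_k\subset I^0$ be the set of points that need exactly $k$ steps, with endpoints removed, and define $N$ by $0\in E_N$. We disregard the countably many parameters at which $0$ lands on $z$. Put
\[
S=f^2\circ g^k\quad\text{on }E_k,\qquad w_k=\min(k+1,\,N-k+1),\qquad 0\le k\le N .
\]
For $k<N$, the set $E_k$ consists of two intervals, each mapped diffeomorphically onto $I^0$ by $S$. The {\it central} interval $E_N$ is folded once. All these intervals are called {\it branches}.

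Their lengths satisfy
\begin{equation}\label{size}
|E_k|\le K/w_k^2 .
\end{equation}
To see this for $0<k<N$, write the left branch as $(g(y),y)$, so that its length is $v(y)$. By (\ref{v}), each step of $g$ contributes at least $1/K$ to $\int dx/v$. The integral between $y$ and the end of $[-b,0]$ lying on the same side of $\zeta$ is at most $K/\sqrt{v(y)}$. Hence $w_k\le K/\sqrt{v(y)}$.

An application of $S$ on $E_k$ writes the binary {\it block}
\[
s\,1\,(011)^k,\qquad s\in\{0,1\},
\]
of length $3k+2$. Let $\gamma_k$ be the number of blocks of index $k$ per unit time along a typical orbit, so that $\sum_k(3k+2)\gamma_k=1$. The quantity to be controlled is
\begin{equation}
B=N\sum_k\gamma_k\,(1+\log w_k).
\end{equation}
We shall see in (F3) that $L=3N+O(1)$.

\state{Lemma 1} {\it If $B\le M_0$ and $N$ is large, then (\ref{HQ}) and (\ref{law}) hold for $3\le n\le L^2$, with $M$ depending only on $M_0$.}

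\pf The hypothesis and $w_k\le N$ give
\[
\gamma:=\sum_k\gamma_k=O(1/N),\qquad \sum_k\gamma_kw_k=O(1/\log N).
\]
A block has length $L+O(w_k)$ if $k>N/2$, and length $O(w_k)$ otherwise. Therefore $L\sum_{k>N/2}\gamma_k=1+O(1/\log N)$. The probability that no block starts within a given stretch of $n$ symbols is then
\begin{equation}\label{P0}
P_0=\sum_k\gamma_k(3k+2-n)_+=(1-\tau)_++O(1/\log N).
\end{equation}

Call a word {\it pure} if it occurs in $011011\ldots$. There are three pure words of length $n$. A stretch in which no block starts is pure, and the three possibilities share $P_0$ equally up to $O(\gamma)$.

Every block ends in $1$. So if a block starts at position $t$, then $111$ or $010$ occurs within the positions $t-1,\dots,t+3$. In a pure word, blocks can thus start only at the first position or at the last three. Consequently each pure word has probability $P_0/3+O(\gamma)$, and this probability is zero when $n\ge3N+6$.

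Any other word contains a non-pure triple, which forces a block to start at one of three specified positions. Its probability is at most $3\gamma$. This proves the estimate for $Q_n$, and shows that $Q_n=O(1/N)$ for $n\ge3N+6$. It also gives
\[
H_n\ge\big(1-P_0-O(\gamma)\big)\log\frac1{3\gamma}\ge\min(\tau,1)\log L-O(1).
\]

For the upper bound, describe a word as follows. First say whether a block starts in it. If none does, name the pure word. Otherwise give the position of the first start, which has at most $3N+2$ values and determines all earlier symbols. Then list the blocks that start in the word. A block is specified by $s$, by whether $k>N/2$, and by $w_k$, so a prefix code of length $O(1+\log w_k)$ per block suffices. On average $n\gamma_k$ blocks of index $k$ start in the word. Hence
\[
H_n\le(1-P_0)\log(3N+2)+O(1+nB/N)=\min(\tau,1)\log L+O(1+\tau).
\]

Finally, $C_n=H_nQ_n+O(1)$. For $n<3N+6$, multiply the two estimates and use the boundedness of $\tau\log\tau$ to replace $\log L$ by $\log n$. For $3N+6\le n\le L^2$ we have $H_n=O(N)$ and $Q_n=O(1/N)$, so $C_n=O(1)$. \qed

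\head{Known Tools} We use the standard consequences of negative Schwarzian derivative \cite{dmvs}: the Koebe distortion principle, the minimum principle, and the expansion of cross-ratios and of the Poincar\'e metric of an interval. We also use the following published results.

\medskip\noindent
(F1) For almost every $c$, almost every orbit is distributed according to a single ergodic measure $\mu$. This measure is either carried by an attracting cycle or absolutely continuous \cite{ly3}. In the second case the binary partition generates, and the entropy of $\mu$ equals $\int\log|f'|\,d\mu$ \cite{led,dmvs}.

\medskip\noindent
(F2) Let $I^{m+1}$ be the component containing $0$ of the domain of first return to $I^m$. This {\it principal nest} is infinite for almost every $c$ in our range, since Misiurewicz parameters have measure zero \cite{sands}. Level $m$ is {\it central} if the first return of $0$ to $I^m$ lies in $I^{m+1}$. Let $m_1<m_2<\cdots$ be the non-central levels. There are $K$ and $q<1$, uniform for $c$ near $-7/4$, such that:
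\begin{itemize}
\item[(a)] $|I^{m_l+2}|\le Kq^l|I^{m_l+1}|$ \cite[Theorem III]{ly1}.
\item[(b)] In each parameter tile on which the combinatorics of the critical orbit is fixed up to its first return to $I^{m_l+1}$, level $m_l+1$ is central on a fraction at most $Kq^l$ of the tile \cite[Theorem A and Section 5]{ly2}.
\end{itemize}
In our setting $m_1=N-1$ and $I^N=E_N$. In particular $N$ is constant on each of these tiles.

\medskip\noindent
(F3) At $\eps=0$ there are real-analytic Fatou coordinates $\Phi$ and $\Psi$ with $\Phi(g(x))=\Phi(x)+1$ and $g(\Psi(t))=\Psi(t+1)$ \cite{lav}. The function $\Phi$ is even on $(\zeta,-\zeta)$ and tends to $+\infty$ at both ends. Its only critical point is a nondegenerate minimum, normalized by $\Phi(0)=0$. The function $\Psi$ maps $(-\infty,1]$ diffeomorphically onto $[z,\zeta)$. The inverse branches of $\Phi$ extend univalently to a right half-plane, and $\Psi$ extends univalently to a left half-plane.

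Lavaurs' theorem \cite{lav}, with $\sqrt{\kappa_1\kappa_2}=7$, gives a constant $\sigma_0$ with the following property. If $\eps=\eps_N(\theta)$ is defined by
\begin{equation}\label{phase}
\frac{\pi}{7\sqrt\eps}=N-\theta+\sigma_0,
\end{equation}
then $g^{N-i}(x)\to\Psi(\Phi(x)+\theta-i)$ as $N\to\infty$, for each fixed $i$. The convergence is locally uniform in $(x,\theta)$, together with all $x$-derivatives. For fixed $\theta\in(0,1)$ and large $N$, the exit time of $0$ is therefore exactly $N$. Uniformly in $\theta\in[0,1]$ it differs from $N$ by at most one, which gives $L=3N+O(1)$.

\head{Limit Map} Fix a {\it phase} $\theta\in(0,1)$ and let $N\to\infty$. The branches of $S$ of any fixed weight $w_k$ converge to those of
\begin{equation}\label{Sth}
S_\theta(x)=\begin{cases}F(\{\Phi(x)+\theta\}),&|x|<|\zeta|,\\
F(\{\Psi^{-1}(-|x|)\}),&|x|>|\zeta|.\end{cases}
\end{equation}
Here braces denote the fractional part, and $F=f^2\circ\Psi$ is a diffeomorphism from $[0,1]$ onto $\overline{I^0}$. The map $S_\theta$ has negative Schwarzian derivative. It has one central branch and countably many full branches, which accumulate only at $\pm\zeta$ and whose slopes tend to infinity there. We leave it undefined at $\pm\zeta$ and at the ends of branches.

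\state{Lemma 2} {\it For almost every $\theta$, one of the following holds along $\eps=\eps_N(\theta)$.}
\begin{itemize}
\item[(i)] {\it $B$ stays bounded as $N\to\infty$.}
\item[(ii)] {\it For each $l$, the interval $I^{m_l+2}$ exists for all large $N$, and its length stays bounded away from zero.}
\end{itemize}

\noindent{\it Proof.} Write $x_j=S_\theta^j(0)$. The sequence of branches visited by this orbit is its {\it itinerary}.

\medskip
{\it Step 1: itineraries.} Consider a maximal interval of phases on which $x_0,\dots,x_{j-1}$ lie in prescribed branches. There $x_j$ is analytic in $\theta$. At each end, either $\theta$ tends to $0$ or $1$, or an earlier iterate tends to an end of its branch. In both cases $x_j\to\pm z$. The points of $I^0$ at which $S_\theta$ is undefined are given by countably many analytic functions of $\theta$ with values in $\overline{I^1}$. None of them can therefore equal $x_j$ identically. By induction, the critical orbit is infinite for all but countably many $\theta$.

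No point of $I^0$ stays forever in the left outer branch. It follows that the phases with a given infinite itinerary form a compact subset of $(0,1)$. Indeed, if the itinerary were lost in a limit, then $x_j$ would tend to $z$ for every large $j$, and the itinerary would end in that branch.

Let $P_d$ be the component containing $0$ of the set of points that follow the first $d$ branches of the itinerary. It is a symmetric open interval. Its endpoints land on $z$ under the branches extended to their closures, and they do so without passing through $0$. Hence each $P_d$ compactly contains a later one, and $P_d$ varies continuously when $\theta$ is changed slightly or when $S_\theta$ is replaced by $S$ with large $N$. Each relation $x_j\in P_d$ or $x_j\notin P_d$ persists under these changes.

Let $r_d\le\infty$ be the first $j\ge1$ with $x_j\in P_d$. This sequence is nondecreasing. We treat its three possible behaviours in turn.

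\medskip
{\it Step 2: the set $\mathcal N_d=\{\theta:r_d=\infty\}$ has measure zero.} Fix $\theta_0\in\mathcal N_d$ and put $P=P_d$. We first show that there is $\Lambda>1$ such that
\begin{equation}\label{exp}
|(S_{\theta_0}^j)'(x)|\ge\Lambda^j/K
\end{equation}
along every infinite orbit that avoids $P$.

Let $\mathcal F$ be the finite set formed by $\pm z$ and the forward orbit of $\partial P$. It does not contain $\pm\zeta$. Give each component of $I^0\setminus\mathcal F$ its Poincar\'e metric. Along our orbit, each component pulls back diffeomorphically into a component, so every step expands the metric strictly. Call a point {\it far} if its distance from $\mathcal F$ exceeds a small fixed number. Steps that end at a far point expand by a factor uniformly greater than one. This follows by compactness for finitely many branches, and from the large slopes for the rest.

An orbit segment with no far points follows $\mathcal F$ to a neighbourhood of $z$ in boundedly many steps and stays there. If its length is $\ell$, its Euclidean derivative is thus at least $2^\ell/K$. By splitting any segment at its last far point, we see that its derivative is at least $1/K$ and grows exponentially with the number of far points. A sufficiently long segment has either many far points or a long stretch without them. In both cases its derivative exceeds $2$, and (\ref{exp}) follows.

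The points that eventually enter $P$ are dense in $I^0$. Indeed, by (\ref{exp}), an interval whose iterates avoid $P$ must at some time meet an end of a branch or $\pm\zeta$. It then covers a one-sided neighbourhood of $z$ and later all of $I^0$, a contradiction.

Let $h_j(\cdot,\theta)$, $j\ge1$, be the local inverse of $S_\theta$ that sends $x_{j+1}$ to $x_j$ when $\theta=\theta_0$. These maps are holomorphic in both variables on bidiscs of a fixed radius. They are univalent in the first variable, and $h_j$ and $\log h_j'$ have uniformly bounded derivatives. For all but finitely many branches this follows from (\ref{Sth}), (F3) and Koebe's theorem. For the others it follows by compactness, since the orbit avoids $P$.

By (\ref{exp}) and the contraction principle, the points $x_j$ have uniformly Lipschitz holomorphic continuations $\xi_j(\theta)$ near $\theta_0$, with $h_j(\xi_{j+1},\theta)=\xi_j$. The composition $h^{(j)}=h_1\circ\cdots\circ h_{j-1}$ is univalent on a disc of fixed radius about $\xi_j(\theta)$. Its derivative $\delta_j(\theta)$ at the centre is exponentially small, and
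\[
\big|\log\big(\delta_j(\theta)/\delta_j(\theta_0)\big)\big|\le Kj\,|\theta-\theta_0| .
\]
We restrict $j$ to the infinitely many times at which $x_j$ is at a fixed positive distance from $\pm z$. For real $\theta$ near $\theta_0$, pulling back a real point near $x_j$ by these inverses then gives a true orbit of $S_\theta$.

Put $U(\theta)=S_\theta(0)-\xi_1(\theta)$. There are two alternatives. If $U\equiv0$, the itinerary is constant near $\theta_0$. Otherwise $U$ has a zero of finite order $k$ at $\theta_0$, and we set
\[
\varphi_j(t)=(h^{(j)})^{-1}(S_\theta(0)),\qquad \theta=\theta_0+|\delta_j(\theta_0)|^{1/k}\,t .
\]
By Koebe's theorem these functions are defined and bounded on a fixed small disc, with $|\varphi_j(t)-\xi_j(\theta)|\asymp|t|^k$. A subsequence therefore has a nonconstant limit. For real $t$ we have $\varphi_j(t)=S_\theta^j(0)$. Since the points entering $P$ are dense, on each side of $t=0$ there is a fixed interval on which $\theta\notin\mathcal N_d$ for all large $j$ in the subsequence. So $\theta_0$ is not a density point of $\mathcal N_d$ from either side.

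The first alternative cannot occur. If it did, there would be a maximal nondegenerate interval of constant itinerary. By Step 1 this interval is compact and lies in $\mathcal N_d$, and its endpoints fit neither alternative. Hence $\mathcal N_d$ has no density points and is a null set.

\medskip
{\it Step 3: $r_d=r<\infty$ for all $d\ge d_0$.} The itinerary is then periodic. The phases with a given itinerary, $r$ and $d_0$ form a compact set $W$, by Step 1, and there are countably many such sets.

For $\theta\in W$ and $d\ge d_0$, the even map $G=S_\theta^r$ sends $P_{d+r}$ into $P_d$ and boundary to boundary. Its only critical point there is $0$, since another would produce an earlier return of $0$ to $P_d$. After a reflection we may assume that $0$ is a maximum. Write $\bigcap_dP_d=[\beta,-\beta]$. Then $G(\beta)=\beta$, $G(0)\le-\beta$, and $G(x)<x$ just to the left of $\beta$. In particular $G'(\beta)\ge1$ and $\beta<0$.

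Call $\theta$ {\it degenerate} if $G'(\beta)=1$ or $G(0)=-\beta$. The nondegenerate phases form an open set, so the degenerate ones form a compact set $Z$. Near a degenerate phase we define an analytic function $e(\theta)$ as follows.
\begin{itemize}
\item If $G'(\beta)=1$, then $G''(\beta)<0$, by the negative Schwarzian derivative and the sign of $G(x)-x$ on the left. Let $e(\theta)$ be the local maximum of $G(x)-x$ near $\beta$.
\item If $G'(\beta)>1$ and $G(0)=-\beta$, continue the fixed point as $\beta(\theta)$ and let $e(\theta)=-\beta(\theta)-G(0)$.
\end{itemize}
In both cases the minimum principle shows that $\beta$ is the only fixed point in $[\beta,0]$. A nearby phase therefore lies in $W$ exactly when $e\ge0$, and in $Z$ exactly when $e=0$. If $Z$ were infinite, $e$ would vanish identically near the largest accumulation point of $Z$, which is absurd. So $Z$ is finite.

At a nondegenerate phase, $G$ maps a slightly shortened copy of $[\beta,-\beta]$ into its interior. This persists for $S^r$ with large $N$. A whole interval of orbits then repeats a fixed list of weights, with a central block in each period. The period is at least $3N$, so (i) holds.

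\medskip
{\it Step 4: all $r_d$ are finite and $r_d\to\infty$.} For finite $N$, an $f$-orbit visits $E_N=I^N=P_1$ only at the start of a block. Thus $I^m=P_d$ implies $I^{m+1}=P_{d+r_d}$, and level $m$ is central exactly when $r_{d+r_d}=r_d$. For $S_\theta$ this recursion produces infinitely many non-central levels. Any finite part of it persists for large $N$, with convergent intervals, by Step 1. This gives (ii). \qed

\head{Critical Returns} In case (ii) we must show that typical orbits seldom come very close to $0$, with constants independent of $N$.

\state{Lemma 3} {\it There is an absolute $\lambda>0$ with the following property. Let $V_i=(-a_i,a_i)$, $i\ge0$, be consecutive intervals of the principal nest with $a_{i+1}\le\lambda a_i$ for all $i$. Suppose that $\mu$ in (F1) is absolutely continuous. Then}
\begin{equation}\label{holder}
\mu(-\delta,\delta)\le8\,(\delta/a_1)^{1/2}\mu(V_1),\qquad 0<\delta\le a_1 .
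\end{equation}

\pf In this proof $o(1)$ means a quantity tending uniformly to zero with $\lambda$. A {\it pull-back} of $V$ is a component of $f^{-t}V$. Any pull-back of $V_{i-1}$ with $t\ge1$ that meets $V_i$ lies in $V_i$. For intervals $J\subset V$, with $V\setminus J$ having components $V^-$ and $V^+$, put
\[
\chi(J,V)=\frac{|J|\,|V|}{|V^-|\,|V^+|}\ge\frac{4|J|}{|V|}.
\]
Diffeomorphic pull-backs do not increase $\chi$. From now on $i\ge1$.

Let $J$ be a component of the domain of first return to $V_i$, with return time $t$. The pull-back $T\supset f(J)$ of $V_{i-1}$ by $f^{t-1}$ is diffeomorphic, since meeting $0$ would force an earlier return to $V_i$. So $\chi(f(J),T)=o(1)$. Let $y_1$ and $y_2$ be the infimum and supremum of $|x|$ on $J$, and let $y_3^2+c$ be the right end of $T$, with $y_3>0$. Then $y_3\le a_i$ and $y_2^2-y_1^2=o(1)(y_3^2-y_2^2)$. This implies $y_2-y_1=o(1)(y_3-y_2)$, and hence
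\begin{equation}\label{deep}
\chi(J,V_i)=o(1).
\end{equation}

A {\it child} of $V_i$ is a pull-back $Y\ni0$ by some $f^s$, $s\ge1$, such that the pull-back by $f^{s-1}$ containing $c$ is diffeomorphic. Ordered by their times $s_1<s_2<\cdots$, the children are nested: $Y_1=V_{i+1}\supset Y_2\supset\cdots$. The interval $f^{s_j}(Y_{j+1})$ lies in a return domain of $V_i$. Pulling (\ref{deep}) back to $c$ and taking square roots gives
\begin{equation}\label{child}
|Y_{j+1}|=o(1)\,|Y_j| .
\end{equation}

Let $\sigma=\sum_{t<t_0}f^t_*\mathrm{Leb}$, with Lebesgue measure taken on the invariant interval of $f$. For every interval $J\subset V_i$,
\begin{equation}\label{basic}
\sigma(J)\le\min\big(1,\tfrac14\chi(J,V_i)\big)\,\sigma(V_i)+\sum_j\sigma(Y_j\cap f^{-s_j}J).
\end{equation}
To prove this, pull $V_i$ back along an orbit ending in $J$. The diffeomorphic pull-backs contribute at most the first term. In any other case, the last pull-back along the orbit that contains $0$ is a child, and the orbit is counted in the second term. For $J=(-\delta,\delta)$ the coefficient in the first term is at most $4\delta/a_i$.

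Put $\Gamma=\sup_{\delta\le a_1}\sigma(-\delta,\delta)/\sqrt\delta$. This is finite, because $0$ is not periodic and so $\sigma$ has bounded density near $0$. Apply (\ref{basic}) with $J=V_{i+1}$. The first term and, by (\ref{child}), all terms with $j\ge2$ add up to $o(1)\Gamma\sqrt{a_{i+1}}$. The set in the term $j=1$ consists of at most two return domains of $V_{i+1}$. Applying (\ref{deep})--(\ref{basic}) to them at level $i+1$ gives the same bound for that term. Hence
\[
\sigma(V_{i+1})\le o(1)\,\Gamma\sqrt{a_{i+1}}\qquad(i\ge1).
\]
For $a_{i+1}\le\delta\le a_i$, inequality (\ref{basic}) now yields
\[
\sigma(-\delta,\delta)/\sqrt\delta\le4\sigma(V_i)/\sqrt{a_i}+o(1)\Gamma .
\]
Therefore $\Gamma\le4\sigma(V_1)/\sqrt{a_1}+o(1)\Gamma$, and $\Gamma\le8\sigma(V_1)/\sqrt{a_1}$ for small $\lambda$. Dividing by $t_0$ and letting $t_0\to\infty$ gives (\ref{holder}). \qed

\head{Bursts} We now convert this control near $0$ into a bound on $B$. Let $\nu$ be the normalized restriction of $\mu$ to $E_N$.

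\state{Lemma 4} {\it Fix $\theta\in(0,1)$ and $M_1$. Suppose that $N$ is large, that $\mu$ is absolutely continuous at $\eps_N(\theta)$, and that $\int\log(1/|x|)\,d\nu\le M_1$. Then $B$ is bounded in terms of $\theta$ and $M_1$.}

\pf Constants may depend on $\theta$. By (F3), $|E_N|\ge1/K$ and $|S'(x)|\ge|x|/K$ on $E_N$.

Let $\omega$ be a finite, possibly empty, sequence of non-central branches. Denote by $h_\omega$ the corresponding inverse of an iterate of $S$, defined on all of $I^0$. Put $J_\omega=h_\omega(E_N)$, and let $\psi(\omega)$ be the sum of $1+\log w_k$ over the branches in $\omega$. By the Koebe principle, all $h_\omega$ have uniformly bounded distortion on $I^1$.

Inside $h_\omega(I^0)$, the interval $J_\omega$ thus occupies a fraction at least $1/K$. By (\ref{size}), the image of a branch of weight $w$ occupies a fraction at most $K/w^2$, and there are at most four branches of each weight. Appending one non-central branch therefore multiplies $\sum_\omega|h_\omega(I^0)|e^{t\psi(\omega)}$, summed over sequences of a given length, by at most
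\[
1-\frac1K+4K\sum_{w\ge1}\frac{(ew)^t-1}{w^2}.
\]
This is less than one for a small $t>0$ independent of $N$. Summing over all lengths gives
\begin{equation}\label{moment}
\sum_\omega|J_\omega|\,e^{t\psi(\omega)}\le K .
\end{equation}

Let $R$ be the first return map of $f$ to $E_N$, and put $\pi_\omega=\nu\{x:S(x)\in J_\omega\}$. On that set, $|R'(x)|\ge|x|/(K|J_\omega|)$. The partition according to $\omega$ and the sign of $x$ generates for $R$, since it determines the binary sequence. It has finite entropy, because the mean return time is finite and the number of sequences with a given return time grows at most exponentially. By (F1) and Abramov's formula, the entropy of $(R,\nu)$ is $\int\log|R'|\,d\nu$. Hence
\[
\log2-\sum_\omega\pi_\omega\log\pi_\omega\ \ge\ \int\log|R'|\,d\nu\ \ge\ -M_1-K-\sum_\omega\pi_\omega\log|J_\omega| .
\]
Combining this with Jensen's inequality and (\ref{moment}), we obtain
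\[
t\sum_\omega\pi_\omega\psi(\omega)\le\sum_\omega\pi_\omega\log\frac{\pi_\omega}{|J_\omega|}+\log\sum_\omega|J_\omega|e^{t\psi(\omega)}\le M_1+K .
\]
Grouping the blocks between successive central ones gives
\[
B=N\gamma_N\Big(1+\sum_\omega\pi_\omega\psi(\omega)\Big),
\]
and $N\gamma_N\le1/3$. \qed

\noindent{\it Proof of the Theorem.} Let $\Delta_N=\{\eps_N(\theta):0\le\theta\le1\}$. By (\ref{phase}), $|\Delta_N|\asymp N^{-3}$, the length $L$ varies by $3$ across $\Delta_N$, and the changes of variable among $\theta$, $\eps$ and $\alpha$ have bounded distortion there.

Let $X_l$ be the set of parameters for which level $m_j+1$ is central for some $j\ge l$. By (F2b), it fills a fraction at most $Kq^l$ of the parameters with any given exit time. Exit times on $\Delta_N$ differ from $N$ by at most one, so $|X_l\cap\Delta_N|\le Kq^l|\Delta_N|$. Given $\eta'>0$, fix $l$ so large that this fraction is below $\eta'$ and the factor in (F2a) is below $\lambda$.

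Discard the null set of phases for which Lemma 2 fails, or for which (F1) fails or the nest is finite at some $\eps_N(\theta)$. We claim that for every remaining $\theta$, the quantity $B$ is bounded over all large $N$ with $\eps_N(\theta)\notin X_l$.

In case (i) there is nothing to prove. In case (ii), all levels from $m_l$ onward are non-central. By (F2a), the intervals $V_i=I^{m_l+1+i}$ satisfy $a_{i+1}\le\lambda a_i$. They shrink to $0$, so there is no attracting cycle, and $\mu$ is absolutely continuous. Moreover $V_1\subset E_N$, and $a_1$ is bounded below by Lemma 2. Lemma 3 then bounds $\int\log(1/|x|)\,d\nu$ uniformly in $N$, and Lemma 4 proves the claim.

Consequently the sets
\[
\{\theta:\ \text{for every }N\ge M_0,\ \text{either }\eps_N(\theta)\in X_l\text{ or }B\le M_0\}
\]
increase to a set of full measure as $M_0\to\infty$. For a suitable $M_0$, the bound $B\le M_0$ therefore holds on a fraction at least $1-2\eta'$ of every $\Delta_N$ with $N\ge M_0$. Take $\eta'$ to be a sufficiently small multiple of $\eta$, let $\Omega$ be the set of these parameters, and apply Lemma 1. \qed

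\head{Exceptional Parameters} The law (\ref{law}) cannot hold for all parameters near $\alpha_t$, or even for almost all. For a fixed large $N$, the value $S(0)$ sweeps across $I^0$ as the phase varies. For each $j$ there is thus a parameter at which $0$ returns to itself after the central branch and $j$ visits to the left outer branch. On a parameter interval around it, the signal is periodic and consists of one long block followed by $2j$ ones. If $j$ is large enough, nearly all words of length $n=\lfloor L/3\rfloor$ are constant, so $C_n\le H_n<1$. The main term of (\ref{law}), on the other hand, is close to $\frac4{81}\log n$.

\bigskip
Let us finally place the result among earlier work. Much of the analytical study of $C$ concerns its extremal distributions \cite{ap,cl,mpr,sharma}. For growing word length, Feldman and Crutchfield \cite{fc} showed that $C_n$ vanishes exponentially for regular Markov chains, and they questioned its value as a measure of structure. The studies of $C$ near the logistic period-three window that we know of are numerical \cite{lmc,review,mendes}.

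On the dynamical side, the estimate $L\propto\eps^{-1/2}$ goes back to \cite{pm,hhs}. The closest rigorous work we know is that of Homburg and Young \cite{hy}. For general saddle-node families they proved convergence of the invariant measures and estimated the time spent in bursts, on parameter sets of positive density. They did not study word statistics, and the present theorem requires words as long as the laminar phases and parameter densities approaching one. The device of skipping the laminar passage and taking a limit map appears in their paper. Step 2 of Lemma 2 adapts the expansion and rescaling arguments used for Misiurewicz maps \cite{mis,tan,sands}. Lemma 3 is a uniform estimate in the spirit of \cite{mn}, and it uses the decomposition by children from \cite{brss}.

The comparison with a specific heat made in \cite{lmc} now has a precise form. At fixed $n$ there is no jump at the transition along $\Omega$: by (\ref{P0}), $C_n$ tends to $(\frac13-2^{-n})\log3$, which is its value on the period-three side. As the scale grows, the peak (\ref{peak}) approaches the transition like $n^{-2}$ and its height diverges logarithmically. This divergence is slow and our constant $M$ is not explicit, so the law makes no numerical prediction for short words. For long words, with $\tau$ running from $0$ to $1$, the normalized information rises linearly, the disequilibrium falls quadratically, and their product has a single maximum. This is the shape on which the definition of $C$ was based.

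\end{document}
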